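# Number of pulses needed to certify quantum correlations with lossy, saturating photon-number-resolving detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Tan, Krivitsky and Englert calculated the variance of difference of photocounts (VDP) for a twin beam and for a coherent state measured by saturating detectors. They found that it stops separating the two at high intensity. We determine how many pulses the best possible test needs to separate a twin beam from all classical light. For $M$ mode pairs, mean photon number $\bar n$ and saturation value $N\ge3$, the number scales as $(\bar n/N)^{\min(M,2)}$ when the attenuation is chosen optimally. Added loss improves this scaling exactly when $M>2$. For large $N$ we obtain the exact coefficient, which is attained by a VDP test on the unsaturated pulses. Interfering the beams before detection lowers the number to order $\bar n^{\min(M/2,2)}$ at fixed $N$, and no passive network with a fixed number of such detectors does better.

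## 1. Introduction

Twin beams contain equal numbers of photons, and the usual evidence for this quantum correlation is a difference of photocounts that fluctuates below the shot-noise level. Photon-number-resolving detectors (PNRDs) give direct access to this difference, but they resolve only a limited number $N$ of photons. Bright sources easily exceed this limit.

Tan, Krivitsky and Englert [1] derived the VDP measured by such detectors for a Poissonian twin-beam (TWB) state and a two-mode coherent (TMC) state. They used the difference $Q$ of the two variances as a figure of merit. They observed that $Q$ vanishes at high intensity and that loss can partly restore it. However, $Q$ refers to one statistic and one classical state. Other classical states can have a much smaller VDP: a mixture of vacuum and very bright pulses gives a VDP near zero at any mean photocount.

Criteria that hold for all classical light are known. They include Klyshko's inequalities [2], their two-beam extensions by Peřina and co-workers [3], and matrix criteria for click detectors [4, 5]. For one saturating detector, tight inequalities have been found [6], and controlled attenuation has been used as a measurement setting [7]. These works decide whether a given photocount distribution is nonclassical. To our knowledge, the smallest amount of data needed to certify a twin beam under saturation has not been determined.

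In this paper, we find this amount by proving matching upper and lower bounds. The lower bounds cover every way of analyzing the counts, and hence all the criteria above. The statistical framework is borrowed from sequential analysis [8] and from Bell tests, where relative entropy measures the strength of an experiment [9] and products of scores give rigorous confidence levels [10].

Section 2 describes the source, the detectors and the test. Section 3 treats direct detection and finds the optimal attenuation. Section 4 allows interference before detection. Section 5 summarizes the results and their limitations.

## 2. Modeling the test with loss and saturation

We use the detector model of [1]. Each photon is registered with probability $\eta$, where $0<\eta<1$. If $X$ photons are registered, the photocount is $m=\min(X,N)$. An attenuator can lower the overall efficiency in arm $j$ to any $\varepsilon_j\le\eta$.

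The source consists of $M$ equally bright two-mode squeezed vacua, with $\bar n$ photons per beam on average. The number of pairs is then Poissonian with a random mean $W$, which has a gamma distribution of shape $M$ and mean $\bar n$. The state of [1] is the case $M=\infty$, where $W=\bar n$. The Chernoff bound gives

$$F_M(y)\equiv\Pr(W<y\bar n)\le(ey)^k\qquad\text{for }0<k\le M. \tag{1}$$

For given $W$, the registered numbers are

$$X_1=Y_1+Y,\qquad X_2=Y_2+Y. \tag{2}$$

Here $Y_1,Y_2,Y$ are independent Poisson variables with means $\varepsilon_1(1-\varepsilon_2)W$, $\varepsilon_2(1-\varepsilon_1)W$ and $\varepsilon_1\varepsilon_2W$. The variable $Y$ counts the pairs registered in both arms.

Classical light is any mixture of coherent states, in any number of modes. For each coherent state, $X_1$ and $X_2$ are independent and Poissonian.

### 2.1. Two bounds on the number of pulses

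A test examines pulses one after another and may stop and declare the light nonclassical. For every classical source, the probability that it ever does so must be at most $\alpha\le1/2$. We write $L=\ln(1/\alpha)$. Our figure of merit $T$ is the mean number of TWB pulses before stopping, minimized over all tests. Settings may be changed between pulses in response to earlier counts.

An upper bound follows from a *score*. This is a positive function $f\le f_{\max}$ of the photocounts whose mean is at most 1 for every coherent state. We multiply the scores of successive pulses and stop when the product reaches $1/\alpha$. For classical light the product is a supermartingale, so Ville's inequality bounds the false-alarm probability by $\alpha$, even if the source drifts. For the TWB, Wald's identity [8] gives

$$T\le\frac{L+\ln f_{\max}}{G}\qquad\text{if }G\equiv\langle\ln f\rangle_{\rm TWB}>0. \tag{3}$$

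A lower bound follows from one classical source. Let $p$ and $q$ be the photocount distributions of the TWB and of this source. Suppose that $D(p\|q)=\sum p\ln(p/q)\le D_0$ for every allowed setting. The mean log-likelihood ratio at stopping is at most $D_0$ times the mean number of pulses, by Wald's identity. It is at least $L$, by Jensen's inequality and the false-alarm condition. Hence

$$T\ge L/D_0. \tag{4}$$

We shall use three standard properties of $D$. It is jointly convex, it does not increase when outcomes are merged, and it is at most $\chi^2=\sum(p-q)^2/q$.

## 3. Variance of difference

Let each beam pass through its attenuator to one PNRD. For all $N\ge3$, all $1\le M\le\infty$ and all $\eta\bar n\ge N$, we shall show that

$$c\,(1-\eta)^3\,T_0\le T\le C\,T_0,\qquad
T_0=\begin{cases}L\,\bar n/(\eta N),&M=1,\\[2pt] L\,(\bar n/N)^2,&M\ge2.\end{cases} \tag{5}$$

In this section, $c$ and $C$ denote positive absolute constants, which may change from line to line.

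### 3.1. Scores built from the difference of photocounts

Let $s=X_1+X_2$ and $d=X_1-X_2$. For a coherent state and given $s$, the number $X_1$ is binomial with some parameter $\theta$. This is the basis of the conditional comparison of Poisson means [11]. For $1\le j\le s/2$,

$$\frac{\partial}{\partial\theta}\Pr(j\le X_1\le s-j)=s\binom{s-1}{j-1}\left[\theta^{j-1}(1-\theta)^{s-j}-\theta^{s-j}(1-\theta)^{j-1}\right],$$

which has the sign of $1-2\theta$. Every central interval is therefore most probable at $\theta=1/2$. Suppose that $h_s(d)\ge0$ is nonincreasing in $|d|$ and has unit mean at $\theta=1/2$. Then

$$\langle h_s(d)\mid s\rangle\le1\qquad\text{for all classical light.} \tag{6}$$

Inequalities of this type, which compare probabilities at a fixed total count, also appear in [3].

We first choose

$$h_s=2^s\binom{s}{X_1}\Big/\binom{2s}{s},\qquad f=1+\kappa\,(h_s-1)\,\mathbf 1_{\{s<N\}}.$$

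Neither detector saturates when $s<N$, so $f$ is a function of the photocounts. Let $\omega_k=4^{-k}\binom{2k}{k}$. Since $\sqrt k\,\omega_k$ increases with $k$, we have $h_s\le\omega_{\lceil s/2\rceil}/\omega_s\le\sqrt2$.

Set $\mu=\langle(h_s-1)\mathbf 1_{\{s<N\}}\rangle$ and $v=\Pr(s<N)$ for the TWB, and take $\kappa=\mu/(2v)\le1/2$. The inequality $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$ gives

$$G\ge\mu^2/(4v). \tag{7}$$

Now let $\varepsilon_1=\varepsilon_2=\varepsilon$ and $\lambda=\varepsilon W$. For given $s$ and $Y$, the difference $d$ is a sum of $s-2Y$ independent fair signs. Also, $\omega_sh_s(d)$ is the probability that $s$ further signs add up to $-d$. Hence, for $s\ge1$,

$$\langle h_s\mid s,Y\rangle=\frac{\omega_{s-Y}}{\omega_s}\ge1+\frac{Y}{2s}.$$

For given $W$, the Poisson law of $Y$ implies $\langle Y\varphi(s)\rangle=\varepsilon\lambda\langle\varphi(s+2)\rangle$ for any function $\varphi$. Markov's inequality gives $\Pr(s\ge N-2)\le2\lambda/(N-2)$. Together these yield

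$$\mu\ge\frac{\varepsilon}{2(N-1)}\left\langle\lambda\Big(1-\frac{2\lambda}{N-2}\Big)_+\right\rangle_W. \tag{8}$$

For $M\ge2$, we attenuate to $\varepsilon=(N-2)/(8\bar n)$. Since $\langle W^2\rangle\le2\bar n^2$, the average in Eqn. (8) is at least $(N-2)/16$. Thus $\mu\ge\varepsilon/64$ and $G\ge c(N/\bar n)^2$.

Without attenuation, put $\Lambda=\eta\bar n\ge N$ and let $M$ be finite. The density of $\lambda$ on $[0,N/2]$ is at least $c_M\lambda^{M-1}/\Lambda^M$, so $\mu\ge c_M\eta(N/\Lambda)^M$. Let $\Gamma_N$ be an independent gamma variable of shape $N$ and unit scale. By Eqn. (1),

$$v\le\Pr(X_1<N)=\Pr(\lambda<\Gamma_N)\le C_M(N/\Lambda)^M.$$

It follows that

$$G\ge c_M\,\eta^{2-M}(N/\bar n)^M. \tag{9}$$

Equation (3), with the attenuated test for $M\ge2$ and Eqn. (9) for $M=1$, proves the upper bound in Eqn. (5).

### 3.2. A limit for all tests

Consider the classical source that draws $W$ and emits a TMC state with mean photon number $W$ in each beam. Label the arms so that $\varepsilon\equiv\varepsilon_1\ge\varepsilon_2$, and let $r=\varepsilon_1\varepsilon_2$ and $\lambda=\varepsilon W$.

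For given $W$, the distribution (2) has Campbell's expansion [12]

$$\ell\equiv\frac{\Pr(X_1=x_1,X_2=x_2)}{\pi_1(x_1)\pi_2(x_2)}=\sum_{k\ge0}r^{k/2}\phi^{(1)}_k(x_1)\,\phi^{(2)}_k(x_2). \tag{10}$$

Here $\pi_j$ are the Poisson marginals and $\phi_k^{(j)}$ are their orthonormal Charlier polynomials. Giving the test the full value of $X_2$ can only increase the divergence. With only detector 1 saturating, orthogonality gives

$$\chi^2=\sum_{k\ge1}r^k\langle\bar\phi_k^{\,2}\rangle\le\frac r{1-r},\qquad\bar\phi_k=\langle\phi_k^{(1)}\mid m_1\rangle. \tag{11}$$

Let $\gamma=(1-\eta^2)/2$. We claim that

$$\chi^2\le\frac{2\varepsilon^2}{\gamma}\Pr(\Gamma_N>\gamma\lambda). \tag{12}$$

If $\gamma\lambda<N$, this follows from Eqn. (11), from $1-r\ge2\gamma$, and from $\Pr(\Gamma_N>N)\ge1/e$. The last inequality holds because a log-concave variable exceeds its mean with probability at least $1/e$.

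If $\gamma\lambda\ge N$, then $\lambda\ge2N$ and $\Pr(X_1\ge N)\ge1/2$. Since $\phi^{(1)}_k$ has zero mean for $k\ge1$, the Cauchy–Schwarz inequality gives

$$\langle\bar\phi_k^{\,2}\rangle=\sum_{x<N}\pi_1(x)\phi^{(1)}_k(x)^2+\frac{\big[\sum_{x<N}\pi_1(x)\phi^{(1)}_k(x)\big]^2}{\Pr(X_1\ge N)}\le2\sum_{x<N}\pi_1(x)\phi^{(1)}_k(x)^2.$$

We also have $r^k\le2r(1-\gamma)^k$ for $k\ge1$.

Now apply Eqn. (10) to an auxiliary pair with both means equal to $\lambda$ and both efficiencies equal to $1-\gamma$. It shows that $\pi_1(x)\sum_{k\ge0}(1-\gamma)^k\phi^{(1)}_k(x)^2$ is the probability that

$${\rm Binomial}(x,1-\gamma)+{\rm Poisson}(\gamma\lambda)=x.$$

Poisson probabilities increase up to the mean, so for $x<N$ this is at most $\Pr[{\rm Poisson}(\gamma\lambda)=x]$. Summing over $x<N$ gives $\chi^2\le4r\Pr(\Gamma_N>\gamma\lambda)$. Since $\gamma\le1/2$, Eqn. (12) follows.

We average over $W$, using convexity, Eqn. (1) and $\langle\Gamma_N^k\rangle\le k!N^k$. For every integer $1\le k\le M$,

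$$D(p\|q)\le2e^kk!\,\gamma^{-k-1}\varepsilon^{2-k}(N/\bar n)^k. \tag{13}$$

The classical source does not depend on the attenuators, so Eqn. (4) applies. The choice $k=\min(M,2)$ proves the lower bound in Eqn. (5).

Without attenuation, Eqn. (13) with $k=M$ matches Eqn. (9). The number of pulses is then of order $L(\bar n/N)^M$ at fixed $\eta$ and finite $M$. For $M=\infty$ and fixed $N$, Eqn. (12) shows that it grows at least exponentially with $\bar n$. Attenuation thus improves the scaling exactly when $M>2$.

### 3.3. The exact coefficient for large $N$

Let both arms be attenuated equally, and let $N\to\infty$ with $\bar n/N\to b\in(0,\infty)$ and $\eta,M,\alpha$ fixed. Define

$$K(\varepsilon)=\tfrac12\left[-\ln(1-\varepsilon)-\varepsilon\right],\qquad R=\sup_{0<\varepsilon\le\eta}K(\varepsilon)\,F_M\!\Big(\frac1{\varepsilon b}\Big). \tag{14}$$

The factor $K$ is the evidence carried by an unsaturated pulse, and $F_M$ is the probability of such a pulse. We shall show that

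$$\frac LR\le\liminf T\le\limsup T\le\frac1R\Big[L+\frac{\eta}{2(1-\eta)}\Big]. \tag{15}$$

Thus $T\simeq L/R$ at high confidence. The upper bound is attained by the following protocol.

1. Choose $\varepsilon$ at or arbitrarily near the optimum in Eqn. (14), and fix a small $\delta>0$.
2. If neither detector saturates, set
$$f_0=h_s(d)=z_s^{-1}\exp\Big[-\frac{\varepsilon}{2(1-\varepsilon)}\frac{d^2}{s}\Big].$$
Here $z_s$ gives $h_s$ unit mean at $\theta=1/2$, and $h_0=1$.
3. If both detectors saturate, set $f_0=1$. If exactly one saturates, set $f_0=0$.
4. Multiply the scores $f=\delta+(1-\delta)f_0$ until the product reaches $1/\alpha$.

The ratio $d^2/s$ is the single-pulse form of the noise reduction factor, that is, of the VDP divided by the total count.

To see that $f$ is a score, consider the function of $(X_1,X_2)$ that equals $h_s(d)$ for $s<2N$ and 1 otherwise. It is at least $f_0$, and its classical mean is at most 1 by Eqn. (6). No calibration is needed for this guarantee. Jensen's inequality applied to $z_s$ gives $\ln f\le\eta/[2(1-\eta)]$.

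Fix $W/\bar n$. If $\lim\lambda/N>1$, both detectors saturate with probability tending to one, and $\langle\ln f\rangle\to0$. If $\lim\lambda/N<1$, neither does. In that case $z_s\to\sqrt{1-\varepsilon}$, and $d/\sqrt s$ becomes normal with variance $1-\varepsilon$. As $\ln f$ is bounded, its mean converges to a value of at least $K(\varepsilon)+\ln(1-\delta)$. Averaging over $W$, letting $\delta\to0$ and using Eqn. (3) proves the upper bound in Eqn. (15).

For the lower bound we need a closer classical imitation. The source draws $W$ and then a gamma variable $W'$ with mean $W$ and variance $W/2$. It emits a TMC state with mean photon number $W'$ in each beam. For $W<1/2$ we simply take $W'=W$.

Let $\nu=2W\ge1$. For given $W$, the distribution of $(X_1,X_2)$ divided by $\pi_1\pi_2$ is

$$\ell'=e^{2\lambda}(1+\varepsilon)^{-\nu-s}\prod_{j=0}^{s-1}(1+j/\nu).$$

We apply the trapezoidal rule to $\sum_j\ln(1+j/\nu)$. Its error is at most $\frac1{12}\sum_{j\ge0}(\nu+j)^{-2}\le1/(6\nu)$, so

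$$\ln\ell'\ge\nu(1+\varepsilon)\,\psi(u)-\tfrac12\ln(1+s/\nu)-\frac1{6\nu}, \tag{16}$$

where $u=(s-2\lambda)/[\nu(1+\varepsilon)]$ and $\psi(u)=(1+u)\ln(1+u)-u$.

The function $\psi$ is nonnegative and at least $u^2/2-u^3/6$. For the TWB, the first three cumulants of $s$ are $\varepsilon\nu$, $\varepsilon\nu(1+\varepsilon)$ and $\varepsilon\nu(1+3\varepsilon)$. With Jensen's inequality for the logarithm, we obtain

$$\langle\ln\ell'\rangle_{\rm TWB}\ge\tfrac12\varepsilon-\tfrac12\ln(1+\varepsilon)-1/\nu.$$

Let $D_W$ be the divergence of the photocounts for given $W$. Then

$$D_W\le I+\tfrac12\ln(1+\varepsilon)-\tfrac12\varepsilon+1/\nu,\qquad I=\langle\ell\ln\ell\rangle_{\pi_1\pi_2}\le\frac{\varepsilon^2}{1-\varepsilon^2}. \tag{17}$$

For $W<1/2$ we have $D_W\le I$. Hence $D_W$ is uniformly bounded.

Take any sequence of settings that converges to some $\varepsilon\in[0,\eta]$, and fix $W/\bar n>0$. If $\varepsilon=0$, Eqn. (17) gives $D_W\to0$.

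If $\varepsilon>0$, then $\lambda\to\infty$. The Charlier polynomials tend to Hermite polynomials of the standardized counts, and the tail of the series (10) is uniformly small in mean square. Hence $\ell$ converges in distribution to Mehler's kernel, the likelihood ratio of two normal variables with correlation $\varepsilon$. The bound $\langle\ell^2\rangle_{\pi_1\pi_2}\le1/(1-\eta^2)$ makes $\ell\ln\ell$ uniformly integrable. Therefore $I\to-\frac12\ln(1-\varepsilon^2)$, and Eqn. (17) gives $\limsup D_W\le K(\varepsilon)$.

If in addition $\lim\lambda/N>1$, then $D_W\to0$. The outcome $(N,N)$ has probability tending to one for both sources, so its contribution vanishes. By the log-sum inequality, the other outcomes contribute at most the TWB mean of $(\ln\ell-\ln\ell')_+$ over an event of vanishing probability. This function has bounded mean square, because $(\ln\ell)_+^2\le\ell$ and, by Eqn. (16), $(-\ln\ell')_+\le(s+1)/(2\nu)$. The Cauchy–Schwarz inequality shows that this contribution vanishes too.

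Convexity and dominated convergence now give

$$\limsup D(p\|q)\le K(\varepsilon)\Pr(\varepsilon b\,W/\bar n\le1)\le R.$$

Every sequence of settings has a convergent subsequence, so this bound is uniform in the setting. Equation (4) completes the proof of Eqn. (15).

Equations (5) and (15) are our main results for direct detection. The second one resolves the trade-off between loss and saturation noted in [1].

For the Poissonian state of [1], $R=K(\min\{\eta,1/b\})$. One should attenuate until the mean count lies just below $N$, and $T\simeq4(\bar n/N)^2L$ for $\bar n\gg N\gg1$.

For $M=1$ and $M=2$, write the product in Eqn. (14) as $b^{-2}[K(\varepsilon)/\varepsilon^2][F_M(y)/y^2]$, with $y=1/(\varepsilon b)$. Both brackets increase with $\varepsilon$. In this limit, added loss therefore never helps, whatever the brightness.

For finite $M\ge3$, the second bracket vanishes as $y\to0$. Attenuation is then needed at large $b$, where $R\simeq b^{-2}\max_yF_M(y)/(4y^2)$.

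## 4. Interference of the beams before detection

Suppose that the two beams can interfere and that $M$ is finite. We allow a passive linear network that treats all mode pairs $(a_j,b_j)$ alike, together with coherent local oscillators and $J$ PNRDs. Detector $k$ counts the photons in the $M$ modes

$$t_ka_j+u_kb_j+\beta_{kj}+\text{vacuum terms},\qquad j=1,\dots,M.$$

The efficiencies are included in the coefficients, and $\tau_k=|t_k|^2+|u_k|^2\le1$. Such a receiver maps classical light to classical light. For every such receiver and all $\bar n\ge M$, we shall show that

$$T\ge c\,L\,\bar n^{\min(M/2,\,2)}. \tag{18}$$

In this section the constants may depend on $J$, $N$ and $M$, but not on the network or the oscillators. We shall also show that the exponent is attained.

### 4.1. A limit for all networks

Let $g=\bar n/M\ge1$. The modes $(a_j\pm b_j)/\sqrt2$ are independent squeezed vacua. Their normally ordered quadrature variances are $\sigma_+^2$ and $-\sigma_-^2$, where

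$$\sigma_\pm^2=\tfrac12\big[\sqrt{g(g+1)}\pm g\big],\qquad\sigma_+^2\ge g,\qquad\tfrac15<\sigma_-^2<\tfrac14.$$

Let $U,V\in\mathbb R^{2M}$ have independent centered normal components with variances $\sigma_+^2$ and $\sigma_-^2$. They represent the antisqueezed and squeezed quadratures. At detector $k$ they produce the real amplitude vectors $y_k=A_kU+\beta_k$ and $w_k=B_kV$.

Each of the matrices $A_k$ and $B_k$ consists of $M$ copies of a $2\times2$ block with squared Frobenius norm $\tau_k$. Passivity gives $\sum_k|w_k|^2\le|V|^2$. Detectors with $\tau_k=0$ carry no information and are omitted.

Write $P_m(\lambda)=e^{-\lambda}\lambda^m/m!$ for $m<N$, and $P_N=1-\sum_{m<N}P_m$. Define

$$\lambda_k(\zeta)=|y_k|^2+2\zeta\,y_k\!\cdot\!w_k+\zeta^2|w_k|^2,\qquad H(\zeta)=\prod_kP_{m_k}\big(\lambda_k(\zeta)\big).$$

The TWB distribution is $p=\langle H(i)\rangle_{U,V}$, because the imaginary unit reverses the sign of the variance of $V$. This is a complex-amplitude representation of the kind introduced in [13]. To verify it, consider $\langle{:}\exp(-\sum_kz_k\hat n_k){:}\rangle$ and $\langle\exp[-\sum_kz_k\lambda_k(i)]\rangle_{U,V}$. They have the same Taylor coefficients at $z=0$ by Wick's theorem, and both are analytic near $[0,1]^J$.

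We compare $p$ with $q=\langle H(1)\rangle_{U,V}$. This distribution comes from a classical Gaussian source that does not depend on the receiver.

Let $p_U$ and $q_U$ be the averages over $V$ alone. The function $p_U$ need not be positive, but the Cauchy–Schwarz inequality still gives

$$D(p\|q)\le\Big\langle\sum_{m_1,\dots,m_J}\frac{(p_U-q_U)^2}{q_U}\Big\rangle_U. \tag{19}$$

We first bound the denominator. Put $\rho_k=|y_k|^2+\tau_k$ and

$$r_k(m)=\rho_k^me^{-\rho_k}\quad(m<N),\qquad r_k(N)=\min(1,\rho_k)^N.$$

The mean of $\lambda_k(1)=|y_k+w_k|^2$ over $V$ lies between $\rho_k/5$ and $\rho_k+M$. One coordinate of $y_k+w_k$ therefore has mean square at least $\rho_k/(10M)$.

Any real normal variable $\xi$ obeys $\Pr(\xi^2\le\delta\langle\xi^2\rangle)\le C\sqrt\delta$. Hence the mean of $(\ln[\rho_k/\lambda_k(1)])_+$ is bounded. We also have $P_N(\lambda)\ge c\min(1,\lambda)^N$ for $\lambda\ge0$. Jensen's inequality then gives

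$$q_U\ge\exp\langle\ln H(1)\rangle_V\ge c\prod_kr_k(m_k). \tag{20}$$

We next bound the numerator. For functions of $m_k$, use the norm $\|h\|^2=\sum_m|h(m)|^2/r_k(m)$. For functions of all the counts, use the corresponding product norm. On the segments $\zeta\in[0,1]$ and $\zeta\in[0,i]$,

$${\rm Re}\,\lambda_k\ge\tfrac35|y_k|^2-\tfrac32|w_k|^2,\qquad|\lambda_k|\le\rho_k(1+|V|)^2,$$

$$|\lambda_k'|\le2\sqrt{\tau_k\rho_k}\,(1+|V|)^2,\qquad|\lambda_k''|\le2\tau_k|V|^2.$$

Let $\Theta_k$ denote a factor of the form $C(1+|V|)^Ce^{3|w_k|^2/2}$. Then $|e^{-\lambda_k}|\le\Theta_ke^{-3\rho_k/5}$. We also have $|P_N(\lambda_k)|\le\Theta_k\min(1,\rho_k)^N$. For $\rho_k\le1$ this follows by integrating $P_N'=P_{N-1}$ from 0 to $\lambda_k$, and otherwise from the definition of $P_N$.

For $j=1,2$, the derivative $P_m^{(j)}$ is $e^{-\lambda}$ times a polynomial with no terms of degree below $m-j$. It follows that

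$$\|P(\lambda_k)\|\le\Theta_k,\qquad\|P^{(j)}(\lambda_k)\|\le\Theta_k\,\rho_k^{-j/2}e^{-c\rho_k}.$$

By the chain rule, the first two $\zeta$-derivatives of the $k$-th factor of $H$ have norms at most

$$\Theta_k\sqrt{\tau_k}\,e^{-c\rho_k}\qquad\text{and}\qquad\Theta_k\,\tau_k\,\rho_k^{-1/2}e^{-c\rho_k}.$$

We apply the product rule, and bound the cross terms using $2xy\le x^2+y^2$ and $e^{-c\rho}\le C\rho^{-1/2}$. The result is

$$\|H''(\zeta)\|\le C(1+|V|)^Ce^{3|V|^2/2}\sum_k\tau_k\,\rho_k^{-1/2}e^{-c\rho_k}.$$

The prefactor has a bounded mean because $\sigma_-^2<1/4$. The derivative $H'(0)$ is odd in $V$ and averages to zero. Taylor's formula on the two segments therefore bounds $\|p_U-q_U\|$ by a constant times the same sum. With Eqns. (19) and (20),

$$D(p\|q)\le C\sum_k\big\langle\tau_k^2\,\rho_k^{-1}e^{-c\rho_k}\big\rangle_U. \tag{21}$$

Finally, $A_k$ has at least $M$ singular values whose squares are at least $\tau_k/2$. Keep $l=\min(M,4)$ of the corresponding components of $y_k/\sqrt{\tau_k}$, and call them $\Xi\in\mathbb R^l$. Their joint density is at most $(\pi g)^{-l/2}$ for any $\beta_k$, and $\rho_k\ge\tau_k(1+|\Xi|^2)$. The $k$-th term of Eqn. (21) is thus at most

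$$Cg^{-l/2}\,\tau_k\int_0^\infty\frac{S^{l/2-1}}{1+S}\,e^{-c\tau_kS}\,dS\le Cg^{-l/2}.$$

For $l=1$ the integral is at most $\pi$. For $l=2,3,4$ the fraction is at most 1, so the integral is at most $1/(c\tau_k)$. Equation (4) now proves Eqn. (18).

If each detector sees only one beam, all $2M$ singular values of $A_k$ have square $\tau_k/2$. We may then take $l=\min(2M,4)$, which gives $T\ge cL\,\bar n^{\min(M,2)}$. This covers multiplexed on/off detectors and displaced counting on the separate beams. Any gain in the exponent must come from interfering the two beams.

### 4.2. Attaining the limit with one beam splitter

Let $N\ge3$. For $M\ge4$, Eqn. (5) already attains the exponent in Eqn. (18).

For $M\le3$, combine the beams on a balanced beam splitter and detect one output with overall efficiency $\eta$. Displace one of its modes along the squeezed quadrature, by a detected amplitude $\beta$. Displaced counting is a known probe of squeezing [6]; here we need its efficiency under saturation.

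The generating function $\mathcal G(z)=\langle(1-z)^X\rangle$ is

$$\mathcal G(z)=\big[(1+2z\eta\sigma_+^2)(1-2z\eta\sigma_-^2)\big]^{-M/2}\exp\Big(-\frac{z\beta^2}{1-2z\eta\sigma_-^2}\Big).$$

As $g\to\infty$, uniformly in a complex neighborhood of $z=1$,

$$(2\eta g)^{M/2}\,\mathcal G(z)\to\Phi(z)=\big[z(1-\eta z/2)\big]^{-M/2}\exp\Big(-\frac{z\beta^2}{1-\eta z/2}\Big).$$

Suppose that a polynomial $\sum_{m<N}a_m\lambda^m$ is nonnegative for $\lambda\ge0$ and satisfies

$$\sum_{m<N}a_m(-1)^m\Phi^{(m)}(1)<0. \tag{22}$$

Define $Z(m)=m!\,a_m$ for $m<N$, and $Z(N)=0$. For a coherent state, $\langle Z\rangle=e^{-\lambda}\sum_ma_m\lambda^m\ge0$.

For the TWB, $m!\,p_m=(-1)^m\mathcal G^{(m)}(1)$ for $m<N$. At large $g$ we thus have $\langle Z\rangle\le-cg^{-M/2}$ and $\langle Z^2\rangle\le Cg^{-M/2}$, with constants that now also depend on $\eta$. For a small fixed $\kappa>0$, the score $f=1-\kappa Z$ has $G\ge cg^{-M/2}$. Equation (3) gives $T\le CL\,\bar n^{M/2}$, as required.

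It remains to find the polynomial. Take $(\lambda-\lambda_0)^2$ with $\lambda_0=-\Phi'(1)/\Phi(1)$, which corresponds to Klyshko's lowest inequality [2]. The sum in Eqn. (22) equals $\Phi(1)(\ln\Phi)''(1)$, and

$$(\ln\Phi)''(1)=\frac M2\Big[1+\frac{\eta^2}{(2-\eta)^2}\Big]-\frac{\eta\beta^2}{(1-\eta/2)^3}\le M-\eta\beta^2.$$

The choice $\beta^2=2M/\eta$ therefore works for every $N\ge3$.

No local oscillator is needed if $N$ exceeds a threshold that depends only on $\eta$ and $M$. Set $\beta=0$ and suppose that no nonnegative polynomial of any degree satisfies Eqn. (22). By Haviland's theorem [14], the numbers $(-1)^m\Phi^{(m)}(1)$ are then the moments of a positive measure on $[0,\infty)$.

Summing the Taylor series shows that $\Phi(z)$ is the integral of $e^{(1-z)\lambda}$ against this measure for $0<z\le1$. By analytic continuation, the same holds for $0<z<2/\eta$. This integral is nonincreasing in $z$, whereas $\Phi$ diverges at $z=2/\eta$. The contradiction shows that a suitable polynomial exists.

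## 5. Conclusion

We have determined the number of pulses needed to certify a twin beam against all classical light with lossy, saturating PNRDs. At fixed $N\ge3$, fixed $\eta$ and finite $M$, this number grows as the following power of $\bar n$.

| Receiver | $M=1$ | $M=2$ | $M=3$ | $M\ge4$ |
|---|---|---|---|---|
| Direct detection | 1 | 2 | 3 | $M$ |
| Optimal attenuation | 1 | 2 | 2 | 2 |
| Optimal passive network | 1/2 | 1 | 3/2 | 2 |

Each entry is attained by an explicit test, and no analysis of the counts can improve it. For the Poissonian twin beam of [1], attenuation replaces an exponential cost by a quadratic one. For large $N$, the VDP of the unsaturated pulses is asymptotically the optimal statistic in direct detection.

These tests certify the absence of a positive Glauber–Sudarshan distribution, which is weaker than entanglement. The interference test detects this through squeezing rather than number correlations. The exact coefficient in Eqn. (15) assumes equal attenuation of the two arms. The bound in Eqn. (18) assumes a fixed number of detectors, no mode selection and no feed-forward within a pulse. Crosstalk and dark counts have not been included, and their effect on these laws remains to be determined.
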